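\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{obs}[prop]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Fatou coordinate for arbitrary polycycles]{The Fatou coordinate for parabolic return maps of arbitrary polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parabolic return map of a hyperbolic polycycle is known to have a unique analytic Fatou coordinate with a power-logarithmic expansion. We treat polycycles with arbitrary isolated singular points. Existence, uniqueness and an asymptotic expansion persist, but analyticity does not. The Fatou coordinate is always quasi-analytic, with optimal Denjoy bounds depending on the depth of the polycycle. It is analytic if the return map is bounded below by a power on every transversal, and generically nowhere analytic if the return map is flat on one of them. For abstract germs with a Dulac expansion, we find the optimal width of a complex domain that forces analyticity.
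\end{abstract}
\maketitle

\section{Introduction}

To embed a germ $f$ of the line in a flow is to find a \emph{Fatou coordinate}, a coordinate $\Psi$ such that $\Psi\circ f=\Psi+1$. For germs analytic at the fixed point, the solution goes back to Koenigs, Leau and Fatou. Return maps of polycycles of analytic planar vector fields are in general analytic only away from the fixed point.

Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} treated parabolic Dulac germs, which include the parabolic return maps of \emph{hyperbolic} polycycles. They proved that such a germ has an analytic Fatou coordinate with a power-logarithmic expansion whose blocks are summed by integrals, and that it is unique up to a constant. Marde\v si\'c and Resman \cite{MR} extended this to complex petals and to generalized Dulac germs. Germs with a hyperbolic multiplier are linearized in \cite{PRRS}. These results concern germs holomorphic on large complex domains, whereas the return map of a non-hyperbolic polycycle need not extend to any sector.

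Here we remove the hypothesis of hyperbolicity (Theorem~A). The Fatou coordinate may then be nowhere analytic, and we determine how much regularity remains (Theorem~B). We also show that the conclusion of \cite{MRRZ} needs only a cusp of width comparable to $x-f(x)$, and that no essentially thinner cusp suffices (Theorem~C).

In the smooth setting, Szekeres \cite{Sz} constructed a canonical Fatou coordinate as a limit, and Sergeraert \cite{Se} studied germs having flat contact with the identity. We use Szekeres' limit. What is new in Theorem~A is the uniform control of all its derivatives for return maps, and the resulting expansion. On the formal side, Edgar \cite{Ed} solved the Abel equation for transseries of exponentiality zero. The idea that iteration and conjugation of such germs lead out of the analytic class, into Denjoy-type quasi-analytic (``cohesive'') classes, is due to \'Ecalle \cite{Ec1,Ec2}. We do not use his theory, and we know of no earlier proof of the bounds or of the analyticity criterion below. The decomposition of return maps by levels comes from \cite{Il}; see also \cite{Ye2}.

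The main difficulty is that, measured in steps of the dynamics, the domain of holomorphy of $f$ may shrink to the real axis along every orbit. Normal convergence on a complex domain is then unavailable. We work instead with $n$-jets, on a radius which depends on $n$.

\smallskip
\paragraph{\bf Perspectives}
We assume that $0$ is an isolated fixed point, which is necessary for a Fatou coordinate to exist. The finiteness theorem of \cite{Ec1,Il} asserts this for every return map other than the identity. We do not use that theorem; see \cite{Ye1} for the status of its proofs. When $f$ has flat contact with the identity, two points are left open. Our expansion is then written in terms of the displacement of $f$ rather than in transmonomials. Also, we do not prove in this case that the hypotheses of Theorems A.4 and B.1 are complementary.

\smallskip
\paragraph{\bf Organization of the paper}
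Section~\ref{s:main} states the results. Section~\ref{s:ret} estimates the jets of return maps. Section~\ref{s:ex} gives explicit non-analytic Fatou coordinates. The theorems are proved in Section~\ref{s:proof}, and two technical lemmas in the Appendix.

\section{Main definitions and results}\label{s:main}

We write $E_j$ and $L_j$ for the $j$-th iterates of $\exp$ and $\log$, and $f^j$ for the iterates of $f$. The letters $c,C$ denote positive constants. We consider germs on $(0,x_0)$ with $0<f(x)<x$; the repelling case follows by inversion.

\begin{defi}[Expansions]
A \emph{parabolic Dulac series} is a series $x+\sum_i x^{\alpha_i}P_i(\log x)$ with real polynomials $P_i$ and $1<\alpha_1<\alpha_2<\dots\to\infty$. It is \emph{nontrivial} if it differs from $x$.

A germ $\Psi$ has a \emph{block expansion} if there are real numbers $b$ and $\beta_1<\beta_2<\dots\to\infty$, and rational functions $R_i$, such that for all large $n$
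\begin{equation}\label{block}
\Psi(x)=b+\sum_{i\le n}\int_*^x y^{\beta_i-1}R_i(\log y)\,dy+O(x^{\beta_n}).
\end{equation}
The lower limit is $0$ if the integral converges there, and a small positive constant otherwise.
\end{defi}

Formal integration of the blocks gives a power-iterated logarithm transseries $\widehat\Psi$. In the language of \cite{MRRZ}, \eqref{block} says that $\widehat\Psi$ is the sectional expansion of $\Psi$ with respect to an integral section.

\begin{obs}[Uniqueness]\label{uniq}
Two Fatou coordinates of $f$ with block expansions differ by a constant. Indeed, their difference is constant on orbits. It also has a limit in $[-\infty,+\infty]$ at $0$, since a finite sum of blocks is monotone near $0$.
\end{obs}

By a \emph{polycycle} we mean a monodromic polycycle of an analytic vector field with isolated singular points on a real analytic surface. After blowing up, each vertex is a hyperbolic saddle or a semi-hyperbolic point \cite[\S24]{IY}. Finitely many analytic half-transversals then cut it into regular arcs and corners. The transition map of a semi-hyperbolic corner is either \emph{flat}, that is, $O(x^M)$ for all $M$, or the inverse of a flat map. We write $f_\Sigma$ for the return map on a transversal $\Sigma$.

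\begin{defi}[Depth]
A polycycle is \emph{balanced} if it has as many flat corners as inverse ones. Its transversals then have integer \emph{levels}. The level increases by $1$ across a flat corner, decreases by $1$ across an inverse one, is otherwise unchanged, and has minimum $0$. The maximal level is the \emph{depth}, and the transversals of level $0$ are \emph{outer}. A balanced polycycle is \emph{parabolic} if $f_\Sigma(x)\sim x$ on the outer transversals.
\end{defi}

Every polycycle whose return map is tangent to the identity on some transversal is parabolic (Remark~\ref{anytr}). Hyperbolic polycycles have depth $0$.

\begin{defi}[Denjoy classes]
Let $\Lambda(n)\ge1$ be a nondecreasing sequence. A smooth function $\Psi$ on an interval belongs to $\mathcal C\{\Lambda\}$ if, on each compact subinterval,
\[
|\Psi^{(n)}|\le C^{n+1}\,n!\,\Lambda(n)^n,\qquad n\ge0 .
\]
For $d\ge2$ and $0<\theta<1$, put
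\[
\Lambda_{d,\theta}(n)=L_1(\bar n)\cdots L_{d-2}(\bar n)\,L_{d-1}(\bar n)^{\theta},\qquad \bar n=\max\{n,E_{d-1}(1)\}.
\]
\end{defi}

Thus $\mathcal C\{1\}$ is the analytic class, and $\Lambda_{2,\theta}(n)=(\log n)^\theta$ for large $n$. Since $\sum 1/(n\Lambda_{d,\theta}(n))=\infty$, the Denjoy--Carleman theorem shows that $\mathcal C\{\Lambda_{d,\theta}\}$ is \emph{quasi-analytic}: its elements are determined by their Taylor series at one point.

For $f(x)\sim x$ we use the logarithmic chart, and put
\[
F(z)=-\log f(e^{-z}),\qquad \delta=F-\id,\qquad \delta_*(z)=\sup_{t\ge z}\delta(t).
\]
We recall the classical formal solution of the Abel equation. Give the variable $u_m$ weight $m$, and let $\partial$ be the derivation with $\partial u_m=u_{m+1}+(m-1)u_1u_m$. Put $A_1=\id$ and $A_{m+1}=(\partial-mu_1)A_m$. As $A_m$ raises weights by $m-1$, the equation
\begin{equation}\label{Q}
\sum_{m\ge1}\frac{A_mQ}{m!}=1
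\end{equation}
has a unique solution $Q=1+Q_1+Q_2+\cdots$, with $Q_j$ a homogeneous polynomial of weight $j$. We evaluate it at $u_m=\delta^{m-1}\delta^{(m)}$. Then $\partial=\delta\,d/dz$ and $A_m(\delta\varphi')=\delta^m\varphi^{(m)}$, so \eqref{Q} is the Taylor expansion of the Abel equation. For instance,
\[
Q_1=\tfrac12\delta',\qquad Q_2=-\tfrac1{12}(\delta\delta''+\delta'^2).
\]

\begin{thmA}
Let $f$ be the return map of a parabolic polycycle of depth $d$ on an outer transversal, with $f(x)<x$.

1. There is a $C^1$ Fatou coordinate $\Psi$ with $(f(x)-x)\Psi'(x)\to1$ as $x\to0$. It is unique up to an additive constant. We call it \emph{normalized}.

2. For every $N$, the germ $\psi(z)=\Psi(e^{-z})$ satisfies
\begin{equation}\label{exp}
\delta\psi'=1+Q_1+\dots+Q_N+O(\delta_*^N),\qquad z\to+\infty .
\end{equation}

3. The germ $f$ is asymptotic to a parabolic Dulac series $\widehat f$. If $\widehat f$ is nontrivial, then $\Psi$ has a block expansion, and $\widehat\Psi$ is the formal Fatou coordinate of $\widehat f$.

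4. $\Psi$ is analytic if $d\le1$. More generally, it is analytic if there is $M$ such that $f_\Sigma(y)\ge y^M$ near $0$ on every transversal $\Sigma$.

5. If $d\ge2$, then $\Psi\in\mathcal C\{\Lambda_{d,\theta}\}$ for some $\theta<1$. Hence $\Psi$ is always quasi-analytic.
\end{thmA}

Let $\mathcal B$ be the Banach space of real series $p=\sum_{m\ge2}p_my^m$ with $\|p\|=\sum|p_m|<\infty$. Cut a neighborhood of the polycycle along $\Sigma$ and reglue it by $\id+p$. This gives a polycycle with the same singular points and with return map $f_\Sigma\circ(\id+p)$.

\begin{thmB}
1. In the situation of Theorem~A, suppose that $f_\Sigma$ is flat for some $\Sigma$. Then the polycycles reglued along $\Sigma$ satisfy the hypotheses of Theorem~A, with the same $\widehat f$. For $p$ in a residual subset of $\mathcal B$, their normalized Fatou coordinate is nowhere analytic.

If $\widehat f$ is nontrivial, then either some $f_\Sigma$ is flat or the hypothesis of A.4 holds. For $d\ge3$ it is always the former.

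2. For every $d\ge2$ and $0<\theta<1$ there is a parabolic polycycle of depth $d$, with $\widehat f=x/(1+x)$, whose normalized Fatou coordinate belongs to $\mathcal C\{\Lambda_{d,\theta}\}$ on no interval.
\end{thmB}

By Remark~\ref{uniq}, no analytic Fatou coordinate of the germs in B.2 has a block expansion. So the theorem of \cite{MRRZ} extends as it stands to depth $1$, and to no greater depth.

The \emph{cusp of width $\omega$} is the union of the complex discs $|y-x|<\omega(x)$ over small $x>0$.

\begin{thmC}
Let $f(x)<x$ be asymptotic, on the real axis, to a nontrivial parabolic Dulac series $\widehat f$. Suppose that $f$ is holomorphic and bounded on the cusp of width $c\,(x-f(x))$, for some $c>0$.

1. The conclusions A.1--A.3 hold for $f$, and $\Psi$ is analytic.

2. Let $0<\omega(x)=o(x-f(x))$. There is a real germ, holomorphic and asymptotic to $\widehat f$ on the cusp of width $\omega$, which has a nowhere analytic Fatou coordinate with a block expansion.
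\end{thmC}

A standard quadratic domain contains a sector, so C.1 and Remark~\ref{uniq} contain the existence and uniqueness theorem of \cite{MRRZ} for germs. The exponents $\alpha_i$ need not be finitely generated.

\section{Return maps in logarithmic charts}\label{s:ret}

\subsection{Transition maps}
A \emph{Gevrey germ} is a function $U$, holomorphic on an open sector at $0$ containing $(0,x_0)$, with $|U^{(m)}|\le C^{m+1}m!^2$ there. Such germs are stable under sums, products and left composition with holomorphic functions. By Cauchy's inequalities, they include the holomorphic functions which are $O(e^{-c/|x|})$ on such a sector.

On each transversal we use the chart $\zeta=-\log x$. We rely on two classical results.

\smallskip
(a) \emph{Regular arcs and saddles} \cite[\S24]{IY}. The transition map $D$ is holomorphic for $|\arg\zeta|<\pi/4$ and $|\zeta|$ large. There it equals $a\zeta+b+O(e^{-c\re\zeta})$, with $a>0$. It has a Dulac expansion $a\zeta+b+\sum P_i(\zeta)e^{-\lambda_i\zeta}$.

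\smallskip
(b) \emph{Flat corners} \cite{MaRa}. In suitable real analytic coordinates the orbits solve
\[
x^{k+1}dy/dx=-(k+\mu x^k)y+x^{k+1}R(x,y),
\]
and the corner lies in $x>0$. The normalizing series is $k$-summable in $x$, uniformly for $y$ in a disc. Its sum in a direction close to $\mathbb R^+$ gives a first integral $\varphi(x,y)x^\mu e^{-1/x^k}$. Here $\varphi=y+O(x)$ is holomorphic, Gevrey in $x$, and possibly not real.

\smallskip
In case (b), the transition from $\{y=y_0\}$ to $\{x=x_1\}$ is therefore $g\big(\varphi(x,y_0)x^\mu e^{-1/x^k}\big)$, with $g\in\mathrm{Diff}(\mathbb C,0)$. This equals $x^\mu e^{-1/x^k}v(x)$, where $v$ is a Gevrey germ, $v(0)\neq0$, and $v>0$ on the real axis. In the logarithmic charts,
\[
D(\zeta)=e^{k\zeta}+\mu\zeta+U(e^{-\zeta}),\qquad U=-\log v .
\]

Call a germ at $+\infty$ \emph{elementary} if it has the form
\[
S(z)=kz+b+\log\big(1+e^{-kz}(\mu z+U(e^{-z}))\big),
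\]
with $k\ge1$ and $U$ a real Gevrey germ. Put $S_j=L_j\circ S\circ E_j$. In case (a) the germ $\log\circ D\circ\exp$ is elementary, and in case (b) so is $\log\circ D$.

On a transversal $\Sigma$ of level $l$ we now use the coordinate $z_\Sigma=L_l(\zeta)$. In these coordinates each transition map is
\begin{equation}\label{factors}
\text{a map of type (a) at level }0,\quad\text{or}\quad S_j^{\pm1}\ \text{ with } 0\le j\le d-1 .
\end{equation}
The map $S_j$ always takes its values in a transversal of level $j+1$.

\subsection{Norms on jets}
For $\varphi$ smooth near a real point $z$, put
\[
\|\varphi\|_{z,\rho,n}=\sum_{m=0}^n\frac{|\varphi^{(m)}(z)|}{m!}\rho^m .
\]
This seminorm is submultiplicative. If $\varphi$ is holomorphic on the disc of center $z$ and radius $2\rho$, it is at most twice the supremum of $|\varphi|$ there. Comparing Taylor coefficients gives $\|G-G(z)\|_{z,\rho,n}\le\rho\|G'\|_{z,\rho,n}$ and
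\begin{equation}\label{comp}
\|\varphi\circ G\|_{z,\rho,n}\le\|\varphi\|_{G(z),\sigma,n}\qquad\text{if }\ \|G-G(z)\|_{z,\rho,n}\le\sigma .
\end{equation}
Taking $\rho=c/\Lambda(n)$ shows that $\mathcal C\{\Lambda\}$ is invariant under analytic changes of the variable. The next two lemmas are proved in the Appendix.

\begin{lem}\label{l:comp}
Let $B\ge1$, $A=8B^3$, $\rho\le1$ and $\tau\le1/(2B)$. Suppose that $H'(z)$ and $G'(H(z))$ lie in $[1/B,B]$, and that $\|H''\|_{z,\rho,n}\le\tau$ and $\|G''\|_{H(z),\rho,n}\le\tau$. Then
\[
\|(G\circ H)''\|_{z,\rho/A,n}\le A\tau,\qquad \|(H^{-1})''\|_{H(z),\rho/A,n}\le A\tau .
\]
\end{lem}

\begin{lem}\label{l:tower}
Let $S$ be elementary and $j\ge0$. Then $S_j=a_jz+b_j+\eps_j(z)$ with $a_j>0$, and $S_j$ has a Dulac expansion. There is $\eta\in(0,\frac14]$ such that, for large $z$,
\[
\|\eps_j^{(m)}\|_{z,\rho,n}\le e^{-z/2},\qquad m=0,1,2,
\]
whenever some $i\in\{0,\dots,j+1\}$ satisfies
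\begin{equation}\label{adm}
\rho\le\eta\,\frac{E_i(z)}{E_i'(z)},\qquad\text{and}\qquad n\le e^{\eta E_i(z)}\ \text{ or }\ i=j+1 .
\end{equation}
\end{lem}

Note that $E_i/E_i'$ equals $z$ for $i=0$, and $1/E_{i-1}'=1/(E_1\cdots E_{i-1})$ for $i\ge1$.

\begin{obs}\label{anytr}
Let the return map of any polycycle be tangent to the identity on some transversal. Assign levels along one turn from it, with minimum $0$, initial level $l$ and final level $l'$. By Lemma~\ref{l:tower}, the return map in the chart $\zeta$ is $E_{l'}\circ G\circ L_l$, with $G=az+b+o(1)$ and $a>0$. The relation $E_{l'}(G(z))=E_l(z)+o(1)$ forces $l=l'$ and $G=z+o(1)$. This form is preserved under conjugation by the maps \eqref{factors}. So the polycycle is parabolic.
\end{obs}

\subsection{The estimate for return maps}

\begin{defi}
A smooth germ $F=\id+\delta$ at $+\infty$ is \emph{$\Lambda$-regular} if $\delta>0$, $\delta\to0$, every derivative of $\delta$ is bounded, and there are $c\in(0,1]$ and $z_0$ such that
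\[
\|F''\|_{z,\,c\delta(z)/\Lambda(n),\,n}\le e^{-cz}\qquad\text{for all }z\ge z_0,\ n\ge0 .
\]
\end{defi}

\begin{prop}\label{p:reg}
In Theorem~A, the germ $F$ has a Dulac expansion. It is $1$-regular under the hypothesis of A.4. For $d\ge2$ it is $\Lambda_{d,\theta}$-regular for some $\theta<1$.
\end{prop}

\begin{proof}
$F$ is a composition of the factors \eqref{factors}. Each has a Dulac expansion, a derivative with a positive limit, and bounded derivatives of every order $\ge1$ (use \eqref{adm} with $i=0$). These properties pass to compositions and inverses. In particular $\delta=O(e^{-cz})$.

During one turn starting at $z$, each factor $S_j$ is evaluated at a point $t=az+b+o(1)$, with $a>0$. For a factor $S_j^{-1}$, let $t$ denote its value. The return map on the transversal carrying $t$ displaces $t$ by $\tilde\delta\asymp\delta(z)$. Factors of type (a) at level $0$ satisfy $\|D''\|_{t,1,n}=O(e^{-ct})$ for all $n$. By Lemma~\ref{l:comp}, it thus suffices to check \eqref{adm} at each point $t$, for $\rho=c\delta(z)/\Lambda(n)$.

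If $d\le1$, then $j=0$, and we take $i=1$.

Suppose that $f_\Sigma(y)\ge y^M$ on all transversals. On the target of $S_j$, which has level $j+1$, we have $\log\zeta=S(E_j(t))$. This increases by at most $\log M$ in one turn. Hence $E_j(t+\tilde\delta)-E_j(t)=O(1)$, and by convexity $\delta(z)E_j'(t)=O(1)$. So \eqref{adm} holds with $i=j+1$ and $\Lambda=1$.

In general, choose $\theta\in(0,1)$ such that $\delta(z)\le e^{-(1-\theta)t}$ for every factor. Let $i$ be the least index satisfying the second condition in \eqref{adm} at $t$. If $i\le1$, every $\rho\le\eta$ is allowed. If $i\ge2$, then $\log n>\eta E_{i-1}(t)$. For large $t$ this gives $L_m(n)\ge\eta E_{i-m}(t)$ for $1\le m<i$. Since $i\le d$,
\[
\Lambda_{d,\theta}(n)\ge L_1(n)\cdots L_{i-2}(n)L_{i-1}(n)^\theta
\ge \eta^{d}E_{i-1}'(t)\,e^{-(1-\theta)t}\ge\eta^dE'_{i-1}(t)\,\delta(z).
\]
This is the first condition in \eqref{adm}, provided $c\le\eta^{d+1}$.
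\end{proof}

\section{Examples}\label{s:ex}

We shall use the following case of the two-constants theorem. Let $\varphi$ be holomorphic on $|v|<r$, with $|\varphi|\le1$, and with $|\varphi|\le e^{-T}$ on the real diameter. Then
\begin{equation}\label{two}
|\varphi(v)|\le\exp\big(-\tfrac12T(1-|v|/r)\big).
\end{equation}
Indeed, in a half-disc the diameter has harmonic measure at least $1-\frac4\pi\arctan(|v|/r)$, which is at least $\frac12(1-|v|/r)$.

Let $h$ be a real analytic germ at $+\infty$ such that $h'$ increases to $+\infty$. For real $s$, put $B_s=\{w\in\mathbb C:|w-s|<4/h'(s)\}$. We call $h$ \emph{admissible} if, for large $s$, it is holomorphic on $B_s$ and, uniformly for $w\in B_s$,
\begin{equation}\label{h}
h'(w)/h'(s)\to1\quad(s\to\infty),\qquad |h'(w-1)/h'(w)|\le1-s^{-4}.
\end{equation}
Put $Z=e^h$. Let $g_\pm$ be the mutually inverse germs defined by $e^{Z\circ g_\pm}=e^{Z}\pm\frac12$, and let
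\[
F_h=g_++1,\qquad \eps=g_+-\id,\qquad \Psi_h=\id+\sum_{i\ge0}\eps\circ F_h^i .
\]
Since $0<\eps\le e^{-Z}$, the series converges, and $\Psi_h$ is a Fatou coordinate for $F_h$.

\begin{prop}\label{p:ex}
Let $h$ be admissible, and suppose that $\Lambda(\lceil10Z(s)\rceil)=o(h'(s))$. Then $\Psi_h$ belongs to $\mathcal C\{\Lambda\}$ on no interval. In particular, it is nowhere analytic.
\end{prop}

\begin{proof}
By \eqref{h}, $h$ is univalent on $B_s$, and $h(B_s)$ contains the disc of center $h(s)$ and radius $3$. Also $h''=o(h'^2)$, so $\log h'=o(h)$. Let
\[
D_s(r)=\{w\in B_s:|h(w)-h(s)|<r\}.
\]
On $D_s(\pi/2)$ we have $\re Z\ge0$ and $|Z|\asymp Z(s)$. The formula
\[
h\circ g_\pm=h+\log\big(1+Z^{-1}\log(1\pm\tfrac12e^{-Z})\big)
\]
shows that $g_\pm$ are holomorphic there, with
\begin{equation}\label{size}
|g_\pm(w)-w|\asymp\frac{e^{-\re Z(w)}}{Z(s)h'(s)} .
\end{equation}

Suppose that $\Psi_h\in\mathcal C\{\Lambda\}$ near $w_0$. By the Abel equation we may take $w_0$ large. Put
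\[
w_j=F_h^j(w_0),\qquad Z_j=Z(w_j),\qquad \sigma_j=w_j^{-4},\qquad V_j=D_{w_j}(\pi/2+\sigma_j).
\]

\emph{Backward iteration.} Let $w\in V_j$. By \eqref{h},
\[
|h(w-1)-h(w_j-1)|\le(1-\sigma_j)(\pi/2+\sigma_j)\le\pi/2-\sigma_j/2 .
\]
So $F_h^{-1}(w)=g_-(w-1)$ is holomorphic on $V_j$. By \eqref{size}, $g_-$ changes the value of $h$ by $O(1/Z(w_j-1))=o(\sigma_j)$. Hence $F_h^{-1}(V_j)\subset V_{j-1}$. By Cauchy's inequality, the derivative of $F_h^{-1}$ on $V_j$ is $1+O\big(1/(\sigma_jZ(w_j-1))\big)$, and these errors are summable in $j$. Therefore $F_h^{-j}$ is holomorphic on $V_j$, and
\[
|F_h^{-j}(w)-w_0|\le C/h'(w_j),\qquad w\in V_j .
\]

\emph{Approximation.} Let $n=\lceil10Z_j\rceil$, and let $P$ be the Taylor polynomial of $\Psi_h$ at $w_0$ of degree $n-1$. Put
\[
\varphi(w)=P(F_h^{-j}(w))+j-w,\qquad w\in V_j.
\]
We have $\Lambda(n)=o(h'(w_j))$ and $\Psi_h(w_0)+j=w_j+o(1)$. So $|\varphi|\le\frac12$ on $V_j$ for large $j$. For real $w\in V_j$, Taylor's formula gives $|\varphi(w)-\Psi_h(w)+w|\le\frac12e^{-n}$. Moreover $|\Psi_h(w)-w-\eps(w)|\le2e^{-Z(w+1)}$, where $Z(w+1)/Z_j\to\infty$, and $Z(w)\ge Z_j/5$. Hence
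\[
|\varphi-\eps|\le e^{-10Z_j},\qquad |\varphi|\le e^{-Z_j/8}\qquad\text{on }V_j\cap\mathbb R .
\]

\emph{Contradiction.} Define $w^*\in V_j$ by $h(w^*)=h(w_j)+\mathrm i(\pi/2-\sigma_j^2)$. We apply \eqref{two} in the coordinate $h-h(w_j)$, to $\varphi-\eps$ on $D_{w_j}(\pi/2)$ and to $\varphi$ on $V_j$. For large $j$ this gives
\[
|\eps(w^*)|\le e^{-10\sigma_j^2Z_j/\pi}+e^{-\sigma_jZ_j/32}\le2e^{-3\sigma_j^2Z_j}.
\]
On the other hand, $\re Z(w^*)\le\sigma_j^2Z_j$ and $\log(Z_jh'(w_j))=o(\sigma_j^2Z_j)$. So \eqref{size} gives $|\eps(w^*)|\ge e^{-2\sigma_j^2Z_j}$. These bounds are incompatible, since $\sigma_j^2Z_j\to\infty$.
\end{proof}

\begin{example}[Polycycles of depth $d$]\label{e:poly}
Let $d,k\ge2$ be integers, and let $h(w)=E_{d-2}(w^k)$. The first condition in \eqref{h} holds for $w^k$ and passes from $h$ to $e^h$. For the second, the ratio is $|1-1/w|^{k-1}$ if $d=2$, and it tends to $0$ if $d\ge3$. So $h$ is admissible.

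The germ $f(x)=1/F_h(1/x)$ is the composition, in this order, of:
\begin{itemize}
\item the map $e^{-1/x^k}$, and $d-1$ copies of $e^{-1/x}$;
\item the map $x/(1+x/2)$;
\item the inverses of the first $d$ maps, in reverse order;
\item the map $x/(1+x)$.
\end{itemize}
Now $e^{-1/x^m}$ is the corner map of $x^{m+1}\partial_x-my\partial_y$ from $\{y=1/e\}$ to $\{x=1\}$. Gluing such corners along flow boxes, as in \cite[\S0.3]{Il}, realizes $f$ as the return map of a polycycle of depth $d$ on an analytic surface. Its Dulac series is $x/(1+x)$. For $d=k=2$ there are four vertices, and
\[
\frac1{f(x)}=1+\sqrt{\log\log\big(\exp\exp(x^{-2})+\tfrac12\big)} .
\]
\end{example}

\begin{example}[Slow growth]\label{e:slow}
Let $M(s)\to\infty$. Choose $1\le X_1<X_2<\dots\to\infty$ such that $M(s)\ge k+1$ for $s\ge X_k$. Define $h$ by
\[
h'(w)=\sum_{k\ge1}\frac{w}{w+2^kX_k}.
\]
On the real axis $h'$ increases to $\infty$, and $h'\le M$ on $[X_1,\infty)$. For $|w-s|\le2$, each term of $h'$ or $h''$ equals its value at $s$ times $1+O(1/s)$. Since $h'(s)\le s$ and $h''(s)\ge cs^{-2}$, we get $\re(h''/h')\ge c's^{-3}$ there. Thus $h$ is admissible.
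\end{example}

\section{Proof of the Theorems}\label{s:proof}

\subsection{The proof of Theorem A}
By Proposition~\ref{p:reg}, Theorem~A follows from the next statement.

\begin{prop}\label{p:fatou}
Let $F$ be $\Lambda$-regular. It has a $C^1$ Fatou coordinate $\psi$ with $\delta\psi'\to1$, unique up to a constant. This coordinate is smooth, satisfies \eqref{exp}, and for large $z$
\begin{equation}\label{der}
|\psi^{(n)}(z)|\le n!\,\big(C\Lambda(n)/\delta(z)\big)^n,\qquad n\ge1 .
\end{equation}
If $\delta$ has a nonzero Dulac expansion, then $\psi(-\log x)$ has a block expansion, whose transseries is the formal Fatou coordinate.
\end{prop}

\begin{proof}
There are four steps. Write $z_j=F^j(z)$. From $|\delta''|\le e^{-cz}$ and $\delta\to0$ we get $\delta,\delta'=O(e^{-cz})$. In particular, $\delta$ changes by a factor $1+o(1)$ over a bounded number of steps of an orbit. Comparison with an integral gives
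\begin{equation}\label{sum}
\sum_{j\ge0}\delta(z_j)e^{-cz_j}=O(e^{-cz}).
\end{equation}

\emph{Step 1. Szekeres' limit.} Put $\xi_j(z)=\delta(z_j)/(F^j)'(z)$. Then
\[
\frac{\xi_{j+1}(z)}{\xi_j(z)}=\int_0^1\frac{F'(z_j+t\delta(z_j))}{F'(z_j)}\,dt=1+O\big(\delta(z_j)e^{-cz_j}\big).
\]
So $\xi_j$ converges locally uniformly to a function $\xi\sim\delta$ with $\xi\circ F=F'\xi$. Let $\psi'=1/\xi$. Then $\psi\circ F-\psi$ is constant and tends to $1$, so it equals $1$.

The difference of two such coordinates is $F$-invariant and has derivative $o(1/\delta)$. Its oscillation on $[z_j,z_{j+1}]$ is thus independent of $j$ and tends to $0$. So it is constant.

\emph{Step 2. Derivatives.} Take $z$ so large that $F'\ge\frac12$ and $\frac12\le\xi/\delta\le2$ beyond $z$, and that $\prod_j(1+2\delta(z_j)e^{-cz_j})\le2$. Fix $n\ge1$, and put
\[
r=c/\Lambda(n),\qquad\rho_0=r\xi(z)/4,\qquad\rho_{j+1}=\rho_j\|F'\|_{z_j,\rho_j,n}.
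\]
By \eqref{comp}, $\|F^j-z_j\|_{z,\rho_0,n}\le\rho_j$. If $\rho_j\le r\delta(z_j)$, then regularity gives $\|F'\|_{z_j,\rho_j,n}\le F'(z_j)+\delta(z_j)e^{-cz_j}$, and so
\[
\frac{\rho_{j+1}}{\xi(z_{j+1})}\le\frac{\rho_j}{\xi(z_j)}\big(1+2\delta(z_j)e^{-cz_j}\big).
\]
By induction, $\rho_j\le r\xi(z_j)/2\le r\delta(z_j)$ for all $j$. Hence
\[
|(F^j)^{(n)}(z)|\le n!\,\big(8\Lambda(n)/(c\delta(z))\big)^n\,\delta(z_j).
\]
For fixed $a$, the ratio $\delta(z_j)/\delta(F^j(a))$ tends to $1$ locally uniformly in $z$. So $(F^j)'/\delta(F^j(a))\to\psi'$, with locally uniform bounds on all derivatives. By Ascoli's theorem, $\psi$ is smooth and satisfies \eqref{der}.

\emph{Step 3. The expansion.} All derivatives of $\delta$ are bounded. The Landau--Kolmogorov inequalities on $[z,\infty)$ therefore give $\delta^{(m)}=O(\delta_*^{1-\gamma})$ for every $\gamma>0$. Thus $u_m=O(\delta^{m-1}\delta_*^{1-\gamma})$. Moreover $u_1^2\le2\delta$, as one sees by taking $t=-\delta'(z)$ in
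\[
0<\delta(z+t)\le\delta(z)+t\delta'(z)+t^2/2 .
\]
Let $N\ge3$. It follows that every monomial of weight $>N$ is $O(\delta\,\delta_*^{N-2})$.

Put $W=1+Q_1+\dots+Q_N$, $\chi=W/\delta$ and $q=\delta\,(F'\cdot\chi\circ F-\chi)$. By Taylor's formula, for some $t\in[z,F(z)]$,
\[
q=(1+u_1)\Big(\sum_{m=0}^N\frac{A_{m+1}W}{m!}+\frac{\delta(z)^{N+2}}{\delta(t)^{N+2}}\,\frac{(A_{N+2}W)(t)}{(N+1)!}\Big)-W .
\]
Applying $\partial$ to \eqref{Q} gives $(1+u_1)\sum_{m\ge0}A_{m+1}Q/m!=Q$. So all terms of weight $\le N$ cancel, and $q=O(\delta\,\delta_*^{N-2})$. Since $\psi'/\chi\to1$ and $\psi'=F'\cdot\psi'\circ F$, we obtain from \eqref{sum}
\[
\frac{\psi'(z)}{\chi(z)}=\prod_{j\ge0}\Big(1+\frac{q(z_j)}{W(z_j)}\Big)=1+O\big(\delta_*(z)^{N-3}\big).
\]
Now replace $N$ by $N+3$ and discard the last three $Q_j$, which are $O(\delta_*^N)$. This gives \eqref{exp}.

\emph{Step 4. The blocks.} Let $\delta$ have a nonzero Dulac expansion $\widehat\delta$. It can be differentiated termwise, by the Landau--Kolmogorov inequalities applied to the remainders. Also $\delta_*\asymp\delta$. By \eqref{exp}, $\psi'$ is then asymptotic to the series $Q/\widehat\delta$, with $Q$ evaluated on $\widehat\delta$. This series has the form $\sum R_i(z)e^{-\beta_iz}$, with $R_i$ rational and $\beta_i\to\infty$. Integration gives \eqref{block}. By \eqref{Q}, the formal primitive solves the formal Abel equation.
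\end{proof}

\subsection{The proof of Theorem B}\

\emph{Part 2.} Take Example~\ref{e:poly} with $k(1-\theta)>1$. Then
\[
\Lambda_{d,\theta}(\lceil10Z(s)\rceil)\sim E_{d-2}(s^k)\cdots E_1(s^k)\,s^{k\theta}=\frac{s^{k\theta}}{ks^{k-1}}\,h'(s)=o(h'(s)),
\]
so Proposition~\ref{p:ex} applies. The Fatou coordinate $\Psi_h(1/x)$ is $1/x$ plus a flat function. By A.3 and Remark~\ref{uniq}, it is the normalized one.

\smallskip
\emph{Part 1.} There are again four steps.

\emph{Step 1. The alternative.} Transport $w=\Psi$ by the transition maps to a transversal $\Sigma$ with coordinate $y$. Write
\[
y=Y(w)=\exp(-e^{h(w)}).
\]
The bound $f_\Sigma(y)\ge y^M$ means that $h(w+1)-h(w)\le\log M$. Flatness of $f_\Sigma$ means that $h(w+1)-h(w)\to\infty$. At level $0$ the first case holds. At level $l\ge1$ we have $h=E_{l-1}(z_\Sigma)$, so
\[
h'(w)\asymp\delta(z)E_{l-1}'(z_\Sigma),\qquad z_\Sigma=az+b+o(1).
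\]
As $E'_{l-1}$ is nondecreasing, $c\,h'(w)\le h(w+1)-h(w)\le C\,h'(w+1)$. The two cases are thus equivalent to $h'$ being bounded and to $h'\to\infty$, respectively. The second requires $l\ge2$.

If $\widehat f$ is nontrivial, then $\delta\sim Cz^me^{-\lambda z}$. So one of the two cases holds, and it is the second if $l\ge3$. This proves the last assertions of B.1. From now on $f_\Sigma$ is flat, so that $h'\to\infty$.

\emph{Step 2. The reglued maps.} Put $f_p=f_\Sigma\circ(\id+p)$ and $F_p=Y^{-1}\circ f_p\circ Y$. Fix $R$. We take $\|p\|,\|\tilde p\|\le R$ and $y=Y(w)\le y_R$, where $y_R<\frac12$ is small enough. Since $(-\log Y)'\ge1$,
\begin{equation}\label{pert}
|F_p(w)-F_{\tilde p}(w)|\le2|p(y)-\tilde p(y)|/y,\qquad |F_p(w)-w-1|\le2Ry\le\tfrac12 .
\end{equation}
So the reglued polycycle is attracting. As $l\ge2$, its outer return map differs from $f$ by a flat function, and Theorem~A applies to it.

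In the chart $w$, its normalized Fatou coordinate is smooth, and its derivative tends to $1$. By the oscillation argument used for uniqueness in Proposition~\ref{p:fatou}, it equals $\Psi_p=\lim_j(F_p^j-j)$ up to a constant. By \eqref{pert}, $\Psi_p(w)$ is continuous in $p$, and
\[
\Psi_{\tilde p}-\Psi_p=\sum_{i\ge0}(\Psi_p\circ F_{\tilde p}-\Psi_p\circ F_p)\circ F_{\tilde p}^i .
\]
Put $\Phi_p=\Psi_p\circ Y^{-1}$. For $\tilde p=p+ty^m$ we deduce that
\begin{equation}\label{stab}
|\Phi_{p+ty^m}(y)-\Phi_p(y)|\le Cy^{m-1},
\end{equation}
with $C$ independent of $m$, $t$ and $y$.

Let $I\subset(0,y_R)$ be a compact interval with rational endpoints, and let $V$ be the open disc with diameter $I$. Let $\mathcal A(R,I,N)$ be the set of $p$ with $\|p\|\le R$ such that $\Phi_p$ extends holomorphically to $V$, with $|\Phi_p|\le N$. It is closed, by Montel's theorem. If $\Phi_p$ is analytic at one point, it is analytic along the orbit of that point. Then $p$ lies in one of these sets, with $R$ and $N$ integers. So it suffices to prove that they have empty interior. Suppose that $p$ is an interior point of one of them.

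\emph{Step 3. Power sums.} For $y\in I$ put
\[
y_i=f_p^i(y),\qquad c_i(y)=\Phi_p'(y_i)/(1+p'(y_i))\ne0 .
\]
Fix $k\ge1$, and fix $\rho$ with $0<\rho<\min_Iy_0y_1\cdots y_{k-1}$. We claim that there are $n\ge k$ and holomorphic functions $s_m$ on $V$, bounded uniformly in $m$, such that
\begin{equation}\label{power}
s_m(y)=\sum_{i<n}c_i(y)\,y_i^m+O(\rho^m)\qquad\text{uniformly on }I\cap V .
\end{equation}

Choose $n\ge k$ so that $f_{\tilde p}^n\le\rho$ on $I$ whenever $\|\tilde p\|\le R$. Put
\[
T_m(t,y)=\Phi_p\big(f^n_{p+ty^m}(y)\big)-n .
\]
By \eqref{stab} and the Abel equation, $\Phi_{p+ty^m}(y)=T_m(t,y)+O(\rho^m)$. By the chain rule and the Abel equation, $\partial_tT_m(0,y)=\sum_{i<n}c_iy_i^m$.

The first $n$ iterates stay in a fixed compact subset of $(0,\frac12)$. So each term of $\partial_t^KT_m$ is a bounded factor times a product of $K$ derivatives of $y^m$ of order at most $K$, evaluated in that set. Hence $\partial_t^KT_m=O((3/4)^{mK})$. Fix $K\ge2$ so that this is $O(\rho^m)$.

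Take distinct small numbers $t_1,\dots,t_K$, and weights $\lambda_\nu$ such that $\sum_\nu\lambda_\nu P(t_\nu)=P'(0)$ for all polynomials $P$ of degree less than $K$. Since $\|y^m\|=1$, all the series $p+t_\nu y^m$ lie in $\mathcal A(R,I,N)$. By Taylor's formula in $t$, the functions $s_m=\sum_\nu\lambda_\nu\Phi_{p+t_\nu y^m}$ satisfy \eqref{power}.

\emph{Step 4. Hankel determinants.} As in Hadamard's method for locating poles, consider
\[
H_m=\det(s_{m+a+b})_{0\le a,b<k}.
\]
These functions are bounded on $V$, uniformly in $m$. By \eqref{power} and the Cauchy--Binet formula,
\[
H_m=\sum_{J}\ \prod_{i\in J}c_iy_i^m\prod_{i,i'\in J,\ i<i'}(y_i-y_{i'})^2+O(\rho^m),
\]
where $J$ runs over the $k$-element subsets of $\{0,\dots,n-1\}$. As $y_0>y_1>\cdots$, we get $|H_m|^{1/m}\to y_0\cdots y_{k-1}$ uniformly on $I\cap V$.

Fix a segment $[y^-,y']\subset V$ and a real point $y''>y'$ of $V$. The two-constants theorem gives $\gamma>0$, \emph{independent of $k$}, such that
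\[
|H_m(y'')|\le\big(\sup_V|H_m|\big)^{1-\gamma}\big(\sup_{[y^-,y']}|H_m|\big)^\gamma .
\]
Take $m$-th roots and let $m\to\infty$. We obtain, for every $k$,
\begin{equation}\label{harnack}
\sum_{i<k}|\log f_p^i(y'')|\ \ge\ \gamma\sum_{i<k}|\log f_p^i(y')| .
\end{equation}
In the chart $w$, the distance between these two orbits tends to $\Phi_p(y')-\Phi_p(y'')>0$. Since $h'\to\infty$, the ratio $\log f_p^i(y')/\log f_p^i(y'')$ tends to infinity. Both series diverge, so \eqref{harnack} fails for large $k$. \qed

\subsection{The proof of Theorem C}\

\emph{Part 1.} Subtract from $f$ a partial sum of $\widehat f$. The remainder is bounded on the disc of center $x$ and radius $c(x-f(x))$. It is $O(x^N)$ on the real diameter, with $N$ as large as we wish. By \eqref{two}, it is $O(x^{N/4})$ on the disc of half that radius.

So the Dulac expansion of $F$ holds uniformly on discs of center $z$ and radius $c'\delta(z)$. As $\delta(z)\ge e^{-Cz}$, Cauchy's inequalities allow termwise differentiation on the discs of radius $c'\delta(z)/2$. Thus $F$ is $1$-regular, and Proposition~\ref{p:fatou} applies.

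\smallskip
\emph{Part 2.} Use \eqref{der} with $\Lambda=1$, together with $\delta\psi'\to1$. For small $c''$, the coordinate $\psi$ is holomorphic on the disc of center $z$ and radius $c''\delta(z)$, and $|\delta(z)\psi'-1|\le\frac12$ there. This has two consequences. First, $\Psi^{-1}$ is holomorphic, with bounded derivative, on a half-strip around the real axis. Second, $\Psi$ maps the disc $|y-x|<\omega(x)$ into the disc of center $s=\Psi(x)$ and radius $1/M(s)$, for some function $M(s)\to\infty$.

Take $h$ from Example~\ref{e:slow}. The latter disc then lies in $D_s(\pi/2)$, where $F_h(w)=w+1+O(e^{-s})$ by \eqref{size}. So $\tilde f=\Psi^{-1}\circ F_h\circ\Psi$ is holomorphic on the cusp of width $\omega$. The difference $\tilde f-f=O(e^{-\Psi(x)})$ is flat there, because $\Psi(x)\ge x^{-c}$.

The Fatou coordinate $\Psi_h\circ\Psi$ of $\tilde f$ differs from $\Psi$ by a flat function, so it has a block expansion. By Proposition~\ref{p:ex}, it is nowhere analytic. \qed

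\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
We have $\|H'-H'(z)\|_{z,\rho,n}\le\rho\tau\le1/(2B)$. So $H'$ and $1/H'$ have norm at most $2B$, and the same holds for $G'$ at $H(z)$. Put $\sigma=\rho/(2B)$. Then $\|H-H(z)\|_{z,\sigma,n}\le\rho$. The first bound follows from \eqref{comp} and
\[
(G\circ H)''=(G''\circ H)H'^2+(G'\circ H)H''.
\]

Now put $T(t)=H(z+t)-H(z)-H'(z)t$, so that $\|T\|_{0,\rho,n}\le\rho^2\tau\le\sigma$. The germ $K(s)=H^{-1}(H(z)+s)-z$ satisfies $H'(z)K=\id-T\circ K$. As $T$ vanishes to second order, the $m$-jet of $T\circ K$ depends only on the $(m-1)$-jet of $K$. By induction on $m\le n$ and \eqref{comp},
\[
\|K\|_{0,\sigma,m}\le B(\sigma+\sigma)=\rho .
\]
The second bound follows from \eqref{comp} and $(H^{-1})''=-(H''/H'^3)\circ H^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tower}]
We have $a_0=k$, $b_0=b$, $a_{j+1}=1$, $b_{j+1}=\log a_j$, and $\eps_j=\log(1+v_j)$, where
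\[
v_0=e^{-kz}\big(\mu z+U(e^{-z})\big),\qquad v_{j+1}=e^{-z}\big(b_j+\eps_j(e^z)\big)/a_j .
\]
These formulas give the Dulac expansions. It suffices to prove that $\|v_j^{(m)}\|_{z,\rho,n}=O(ze^{-3z/4})$ for $m\le2$, uniformly under \eqref{adm}. In all cases $\rho\le z/4$, so $e^{lz}$ has norm at most $e^{lz+|l|z/4}$.

\emph{The case $j=0$.} We need only bound the norms of $U^{(m)}(e^{-z})$ for $m\le2$. For $i=1$, they are bounded if $\eta$ is small, since these functions are holomorphic and bounded on a half-strip. For $i=0$ we have $n\le e^{z/4}$. Then \eqref{comp} bounds them by
\[
\sum_{l\le n}\frac{C^{l+m+1}(l+m)!^2}{l!}\,e^{-3lz/4}\le C'\sum_{l\le n}\big(C'ne^{-3z/4}\big)^l=O(1).
\]

\emph{From $j$ to $j+1$.} Let $\eta$ work for $j$. We show that $\eta/2$ works for $j+1$. The derivatives $v_{j+1}^{(m)}$ are linear combinations of $e^{-z}$ and of $e^{(l-1)z}\eps_j^{(l)}(e^z)$, with $l\le2$. So it is enough to prove
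\begin{equation}\label{last}
\|\eps_j^{(l)}\circ\exp\|_{z,\rho,n}\le\exp(-e^z/4).
\end{equation}

If $i\ge1$, then $\rho\le\eta/2$ and
\[
\|\exp-e^z\|_{z,\rho,n}\le2\rho e^z\le\eta\,E_{i-1}(e^z)/E'_{i-1}(e^z).
\]
So the induction hypothesis applies at the point $e^z$, with index $i-1$. By \eqref{comp}, the left side of \eqref{last} is at most $\exp(-e^z/2)$.

If $i=0$, then $n\le e^{z/8}$ and $\rho\le\eta z/2$. The case $i=1$ gives the bound $\exp(-e^z/2)$ at radius $\eta/2$. Passing to radius $\eta z/2$ multiplies the norm by at most $z^n$. Since $z^n\le\exp(e^z/4)$ for large $z$, this proves \eqref{last}.
\end{proof}

\end{document}
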